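\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bId}{\overline{\mathrm{Id}}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\st}{\mathsf{s}}
\newcommand{\zf}{\mathfrak{z}}
\newcommand{\yb}{\tilde y}
\newcommand{\Wc}{W_{\rm cell}}

\begin{document}
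\title{A continuum model for brittle rods with arbitrarily many atomic layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schmidt and Zeman derived a theory of bending, torsion and brittle fracture for rods whose cross section contains a fixed number of atoms. We remove this restriction and let the number of atomic layers tend to infinity at any rate. The $\Gamma$-limit is Kirchhoff's energy plus a fracture term given by a cell formula. If distant atoms decouple, all cracks and kinks cost the same amount, which we compute for mass-spring models. We also derive the rod theory from the three-dimensional nonlinear Griffith energy, without regularization. The main tool is a geometric rigidity estimate for $SBV$ maps, valid in every dimension, which holds outside a set whose perimeter is controlled by the area of the crack.
\end{abstract}

\section{Introduction}

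A ceramic nanowire can be bent a long way before it snaps. Its stiffness and its toughness both come from interatomic forces, so a continuum model of the wire should be derived from an atomistic one. Three subjects meet in such a derivation: dimension reduction, discrete-to-continuum limits, and the variational theory of fracture.

The elastic case is well understood. Mora and M\"uller \cite{MM} obtained Kirchhoff's rod theory from three-dimensional elasticity, using the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}. Schmidt and Zeman \cite{SZ1} started from a lattice of spacing $1/k$ in a rod of thickness $h_k$. They treated both \emph{ultrathin} rods, where $kh_k$ is constant, and \emph{thin} rods, where $kh_k\to\infty$.

With fracture, only the ultrathin regime has been settled, by the main theorem of \cite{SZ2}. There a bound on the energy permits only boundedly many broken cells, and the elastic theory applies between them. In a thin rod the same energy pays for about $(kh_k)^2$ broken cells, which may be scattered everywhere. One therefore needs a rigidity estimate that tolerates cracks. A qualitative statement is due to Chambolle, Giacomini and Ponsiglione \cite{CGP}. A quantitative one has been available only in the plane \cite{FS}, where it led to Schmidt's theory of brittle beams \cite{S17}. The three-dimensional results known to us are geometrically linear \cite{CCS,GG}, add a second gradient \cite{Fr}, or concern voids with a curvature penalty \cite{FKZ}. Both \cite{SZ2} and \cite{FKZ} name the lack of a three-dimensional estimate as the obstacle.

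We prove an estimate that suffices for rods (Theorem~\ref{rig}) and obtain the following.
\begin{enumerate}
\item For general cell energies and all $h_k\to0$ with $kh_k\to\infty$, the $\Gamma$-limit is Kirchhoff's energy plus a sum over cracks and kinks (Theorem~\ref{main}). Unlike \cite{SZ2}, we need no monotonicity in $k$. We may then have to pass to a subsequence, and we characterize when this is necessary. This part also holds for ultrathin rods, so both regimes of \cite{SZ1} are covered.
\item If distant atoms decouple, the cell formula for a thin rod is a constant. Thus a kink costs as much as a complete crack, whereas in the ultrathin mass-spring models of \cite{SZ2} it is strictly cheaper. Under monotonicity the whole sequence converges. This includes potentials that do not depend on $k$, for which bending and fracture balance at $h_k\sim k^{-1/2}$. For mass-spring models the constant is explicit at every thickness (Proposition~\ref{explicit}).
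\item The nonlinear Griffith energy of a three-dimensional rod has a $\Gamma$-limit of the same form (Theorem~\ref{cont}). This extends \cite{S17} to three dimensions.
\end{enumerate}

Theorem~\ref{rig} is the nonlinear counterpart of the Korn inequality of Cagnetti, Chambolle and Scardia \cite{CCS}. Its proof shows that most pairs of points keep their distance, by slicing both the deformation and its inverse. This idea comes from the work of Conti and Schweizer \cite{CS} and of Jerrard and Lorent \cite{JL} on multiwell problems. Passing from segments to a simplex follows Chambolle, Conti and Francfort \cite{CCF}, and the Sobolev replacement is in the spirit of \cite{CCS}. In the rod we combine Sobolev replacements on segments with the argument of \cite{MM}, as was done for voids in \cite{FKZ}. The exact crack energy comes from a logarithmic estimate (Lemma~\ref{log}), which shows that a kink forces the material apart across almost the whole cross section.

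Section~2 describes the model, Section~3 proves the rigidity estimate, and Section~4 treats compactness. The main results are stated in Section~5. Sections~6 and~7 contain the two bounds and the analysis of the cell formula. Examples and explicit crack energies follow in Sections~8 and~9.

\textbf{Notation.} A rigid motion is a map $a(x)=Rx+b$ with $R\in\SO(d)$. Domains are open and connected. We write $|E|$ or $\cL^d(E)$ for Lebesgue measure and $\cH^m$ for Hausdorff measure. For $y\in SBV$, the approximate gradient is $\nabla y$ and the jump set is $J_y$; see \cite{AFP}. The positive constants $c,C$ may change from line to line and never depend on $k$.

\section{Model assumptions and preliminaries}

\subsection{Atomic lattice and discrete gradients}

Let $L>0$ and let $S\subset\R^2$ be a bounded Lipschitz domain. The rod $[0,L]\times h_k\bar S$ is filled with atoms of $\frac1k\Z^3$, where $h_k\to0$ and $kh_k\to\infty$. We put
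\[
h=h_k,\qquad \e=\e_k=\frac1{kh_k},\qquad \beta_k=kh_k^2=\frac h\e .
\]
Nothing is assumed about the behaviour of $\beta_k$. We measure lengths in units of $h$. The \emph{atoms} are then the points $X=(X_1,X')$ of $\Lambda_k=\e\Z^3\cap([0,L/h]\times\bar S)$, and a deformation is a map $y\colon\Lambda_k\to\R^3$.

A \emph{cell} is a closed cube $Q$ of the lattice $\e\Z^3$ with an atom among its corners. It is \emph{interior} if $Q\subset[0,L/h]\times\bar S$, and a \emph{boundary cell} otherwise. Let $\zf^1,\dots,\zf^8$ enumerate $\{\pm\frac12\}^3$ and let $\bId=(\zf^1|\cdots|\zf^8)$. For a cell with centre $z$ set
\[
\vec y(Q)=\e^{-1}\bigl(y(z+\e\zf^1)|\cdots|y(z+\e\zf^8)\bigr)\in\R^{3\times8}.
\]
Columns that do not belong to atoms are arbitrary. The discrete gradient $\bar\nabla y$ is obtained from $\vec y$ by subtracting the mean of the columns. We write $\st(\vec y)=\dist(\bar\nabla y,\SO(3)\bId)$.

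\subsection{Energy}

The energy and its rescaling to the bending regime are
\[
E^{(k)}(y)=\sum_Q W_Q^{(k)}(\vec y(Q)),\qquad
\cE_k=\frac{E^{(k)}}{k^3h^4}=\frac{\e^3}{h}E^{(k)}=\frac{\e^2}{\beta_k}E^{(k)},
\]
where $W_Q^{(k)}\colon\R^{3\times8}\to[0,\infty]$. For interior cells, $W_Q^{(k)}=\Wc^{(k)}$. For a boundary cell, $W_Q^{(k)}$ depends only on the columns that belong to atoms. Except at the two ends of the rod, it does not change when $Q$ is translated along $e_1$. Hence $\cE_k$ is also defined for deformations of the \emph{infinite rod} $\e\Z^3\cap(\R\times\bar S)$. A cell with $W_Q^{(k)}\sim\beta_k$ contributes about $\e^2$ to $\cE_k$, so $\beta_k$ is the scale at which fracture competes with bending.

We assume the following for all large $k$ and all cells.
\begin{enumerate}
\item[(A1)] \emph{Frame indifference.} $W_Q^{(k)}$ does not change if one rigid motion is applied to all columns.
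\item[(A2)] \emph{Growth.} $\Wc^{(k)}\ge c\min\{\st^2,\beta_k\}$, and $W_Q^{(k)}\le C\st^2$ where $\st^2\le c\beta_k$.
\item[(A3)] \emph{Elastic regime.} There is a function $W_0$, of class $C^2$ near $\bId$, such that $\Wc^{(k)}=W_0$ where $\st^2\le c\min\{1,\beta_k\}$.
\item[(A4)] \emph{Atoms can be removed.} Let $I\subset\{1,\dots,8\}$, and let $\vec y^{\,I,b}$ arise from $\vec y$ by replacing the $i$-th column with $\zf^i+b$ for all $i\in I$. Then
\[
\limsup_{|b|\to\infty}W_Q^{(k)}(\vec y^{\,I,b})\le W_Q^{(k)}(\vec y)+C\beta_k .
\]
\end{enumerate}
Assumptions (A1)--(A3) are those of \cite{SZ2}, with $1/k$ replaced by $\beta_k$. Assumption (A4) is additional. It holds if $W_Q^{(k)}\le C\beta_k$, and also for the pair potentials of Section~8, which may have a hard core.

The next two conditions are used only where stated. They correspond to (W9) and (W4) in \cite{SZ2}. In both, $\theta_k$ is a null sequence.
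\begin{enumerate}
\item[(A5)] \emph{Distant atoms decouple.} There are $M_k$ with $\e_kM_k\to0$ and the following property. Let $\vec y\,'$ arise from $\vec y$ by applying a rigid motion to the columns in $I$. Suppose that, in both $\vec y$ and $\vec y\,'$, the atoms in $I$ have distance at least $M_k$ from the other atoms. Then $W_Q^{(k)}(\vec y\,')\le W_Q^{(k)}(\vec y)+\theta_k\beta_k$.
\item[(A6)] \emph{Monotonicity.} $\Wc^{(l)}/\beta_l\ge(1-\theta_k)\Wc^{(k)}/\beta_k$ for all $l\ge k$.
\end{enumerate}
In (A5) we may and do assume $M_k\ge\e_k^{-1/2}$. Condition (A6) holds if $\Wc^{(k)}$ is independent of $k$ and $\beta_k$ has a limit in $(0,\infty)$.

A cell is \emph{mixed} for a set $Y$ of atoms if it has atoms both in $Y$ and outside $Y$. To \emph{detach} a finite set $Y$ means to replace $y$ on $Y$ by $X\mapsto X+b$, with $|b|$ very large. Cells whose atoms all lie in $Y$ then have zero energy. By (A4), each mixed cell increases $\cE_k$ by at most $C\e^2$.

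Let $\cQ_0$ be the quadratic form of $\nabla^2W_0(\bId)$ and put $\cQ_3(F)=\cQ_0(F\bId)$. By (A2), $\cQ_0\ge0$ and $\cQ_3(F)$ is comparable to $|\operatorname{sym}F|^2$.

\subsection{Interpolation and convergence}

An interior cell is \emph{broken} if $\st^2>c\beta_k$, with $c$ from (A2), and \emph{intact} otherwise. We interpolate $y$ trilinearly on intact cells and use the identity map on all other cells. This gives a map in $SBV_{\rm loc}$, again called $y$, which jumps only on faces of cells that are not intact. Values of $y$ at atoms always mean the original values. The interpolation is linear and reproduces affine maps, so
\begin{equation}\label{interp}
\int_Q\dist^2(\nabla y,\SO(3))\le C\e^3\st^2(\vec y(Q))\quad\text{for intact }Q.
\end{equation}
Each broken cell contributes at least $c\e^2$ to $\cE_k$.

Let $\Omega=(0,L)\times S$. A function of $X$ is \emph{rescaled} to $\Omega$ by evaluating it at $X=(x_1/h,x')$. For a deformation $y_k$, let $\yb_k$ be the rescaling of the function that equals, on each interior cell, $h$ times the mean of $y_k$ over the corners. We rescale $\bar\nabla y_k$ in the same way, and set both functions to zero elsewhere. We write $y_k\to(\yb,R)$ if
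\[
\yb_k\to\yb\quad\text{and}\quad\bar\nabla y_k\to R\,\bId\quad\text{in measure on }\Omega .
\]

\subsection{Piecewise Sobolev functions}

Let $\cA$ be the set of pairs $(\yb,R)$, depending only on $x_1$, for which $(0,L)$ splits into finitely many intervals on each of which $R$ is an $H^1$ map into $\SO(3)$, $\yb$ is of class $H^2$, and $\yb'=Re_1$. Let $J(\yb,R)$ be the set of points at which $\yb$ or $R$ jumps. For such a point $\sigma$ put
\[
u_\sigma=R(\sigma-)^\top\bigl(\yb(\sigma+)-\yb(\sigma-)\bigr),\qquad \Theta_\sigma=R(\sigma-)^\top R(\sigma+).
\]

\section{Geometric rigidity in the presence of cracks}

\begin{thm}\label{rig}
Let $d\ge2$, $1<p<\infty$, and let $U\subset\R^d$ be a bounded Lipschitz domain. There is $C=C(U,p)$ with the following property. Let $y\in SBV(U;\R^d)$ with $\nabla y\in L^p$ and $\cH^{d-1}(J_y)<\infty$. Then there are a rigid motion $a$, a map $v\in W^{1,p}(U;\R^d)$, and a countable union $\omega$ of balls of radii $r_i$, each meeting $J_y$, such that $v=y$ a.e.\ in $U\setminus\omega$ and
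\[
\sum_ir_i^{d-1}\le C\cH^{d-1}(J_y),\qquad
\|v-a\|_{W^{1,p}(U)}\le C\|\dist(\nabla y,\SO(d))\|_{L^p(U)} .
\]
\end{thm}

In particular, $\omega$ has perimeter at most $C\cH^{d-1}(J_y)$ and volume at most $C\cH^{d-1}(J_y)^{d/(d-1)}$.

We write $g=\dist(\nabla y,\SO(d))$ in this section and use three known facts.
\begin{enumerate}
\item[(F1)] For $v\in W^{1,p}(U;\R^d)$ there is a rigid motion $a$ with $\|v-a\|_{W^{1,p}}\le C\|\dist(\nabla v,\SO(d))\|_{L^p}$. See \cite{FJM}, and \cite{CS} for $p\ne2$.
\item[(F2)] For every $\kappa>0$ there are $\eta_0,C$ such that the following holds on any ball $B$ of radius $s$. If $u\in SBV(B;\R^d)$ and $\cH^{d-1}(J_u)\le\eta_0s^{d-1}$, there is a constant $m$ with $|u-m|\le Cs\fint_B|\nabla u|$ outside a set of measure $\kappa s^d$. This follows from the Poincar\'e inequality in $SBV$ \cite[Theorem~4.14]{AFP} and Chebyshev's inequality.
\item[(F3)] If $b$ is affine, $B$ has radius $s$, and $E\subset B$ satisfies $|E|\ge cs^d$, then $\|b\|_{L^\infty(B)}+s|\nabla b|\le C\fint_E|b|$.
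\end{enumerate}

\subsection{Rigidity in measure}

\begin{lemma}\label{slice}
Let $B$ be a ball of radius at most $2$ and $f\in BV(B;\R^d)$. Let $V$ be a countable union of balls of radii $r_i$. Suppose that $\mu$ is a finite measure and $|D_\zeta f|\le\cL^d+\mu$ on $B\setminus V$ for every unit vector $\zeta$. Then, for $t\ge0$ and with $0/0=0$,
\[
\cL^{2d}\bigl\{(x,x')\in B^2:\ |f(x)-f(x')|>|x-x'|+t\bigr\}\le C\Bigl(\sum_ir_i^{d-1}+\frac{\mu(B)}t\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $\zeta$, and for $w\in\zeta^\perp$ let $f_w$ be the restriction of $f$ to the line $w+\R\zeta$. The lines that meet $V$ have $\cH^{d-1}$-measure at most $C\sum r_i^{d-1}$. For the other lines, let $\nu(w)$ be the total mass of $(|Df_w|-\cL^1)^+$. Slicing of $BV$ functions \cite[Section~3.11]{AFP} gives $\int\nu\,dw\le\mu(B)$. So $\nu>t$ on a set of measure at most $\mu(B)/t$. On each remaining line, almost all pairs satisfy $|f(x)-f(x')|\le|x-x'|+t$. Integrate over $\zeta$, using polar coordinates for $x'-x$.
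\end{proof}

\begin{lemma}\label{meas}
For every $\kappa>0$ there are $\eta,C>0$ with the following property. If $y\in SBV(B(x,10s);\R^d)$ and $\cH^{d-1}(J_y)\le\eta s^{d-1}$, there is a rigid motion $a$ such that
\[
|y-a|\le Cs^{1-d}\int_{B(x,10s)}g
\]
on $B(x,s)$, outside a set of measure $\kappa s^d$.
\end{lemma}

\begin{proof}
Let $x=0$ and $s=1$. Write $B_\rho=B(0,\rho)$, $e=\int_{B_{10}}g$ and $\delta=\cH^{d-1}(J_y)$. Note that $|\nabla y|\le\sqrt d+g$. If $e$ exceeds a fixed positive number, (F2) gives the claim with $a=\mathrm{id}+m$. So we may assume that $e$ and $\delta$ are as small as we like.

\emph{Step 1: Lipschitz approximation.} Take $\eta_0$ from (F2) for a small fraction depending only on $d$. Let $G$ be the set of Lebesgue points $x\in B_2$ of $y$ such that
\[
\cH^{d-1}(J_y\cap B(x,\rho))\le\eta_0\rho^{d-1}\quad\text{and}\quad\fint_{B(x,\rho)}g\le1\qquad\text{for all }\rho\le8 .
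\]
For $x\in G$, the constants $m(x,\rho)$ from (F2) satisfy $|m(x,\rho)-m(x,\rho/2)|\le C\rho$ and tend to $y(x)$ as $\rho\to0$. Hence $|y(x)-m(x,\rho)|\le C\rho$. For $x,x'\in G$ and $\rho=|x-x'|$ we also have $|m(x,2\rho)-m(x',\rho)|\le C\rho$. Thus $y|_G$ has a Lipschitz extension $v$ to $\R^d$, with constant depending only on $d$.

By Vitali's covering lemma, $B_2\setminus G$ is covered by a set of measure at most $Ce$ and by a union $V$ of balls with bounded radii and $\sum r_i^{d-1}\le C\delta$. The function $g_v=\dist(\nabla v,\SO(d))$ is bounded and equals $g$ a.e.\ on $G$. Therefore
\begin{equation}\label{gv}
\int_{B_2\setminus V}g_v\le Ce,\qquad |B_2\setminus G|+\int_{B_2}g_v\le C(e+\delta).
\end{equation}
By (F1) and the Lipschitz bound, $v$ is uniformly close to a rigid motion on $B_2$. We may take this motion to be the identity. Then $v(B_1)\subset B_{3/2}$, and $v|_{B_2}$ has degree $1$ on $B_{3/2}$.

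\emph{Step 2: an inverse.} For a.e.\ $w\in B_{3/2}$ define
\[
z(w)=\sum_{x\in B_2,\ v(x)=w}x\operatorname{sgn}\det\nabla v(x).
\]
Let $\xi\in C_c^1(B_{3/2};\R^d)$. Then $\xi\circ v$ has compact support in $B_2$. The area formula and Piola's identity $\operatorname{div}((\operatorname{adj}\nabla v)\,\xi\circ v)=\det\nabla v\,(\operatorname{div}\xi)\circ v$ give
\[
\int z\operatorname{div}\xi\,dw=\int_{B_2}x\det\nabla v\,(\operatorname{div}\xi)\circ v\,dx=-\int_{B_2}(\operatorname{adj}\nabla v)\,\xi\circ v\,dx .
\]
So $z\in BV(B_{3/2})$, and $D_\zeta z$ is the push-forward under $v|_{B_2}$ of $(\operatorname{adj}\nabla v)\zeta\,\cL^d$. For $|\zeta|=1$ we have
\[
|(\operatorname{adj}\nabla v)\zeta|\le\det\nabla v+Cg_v,
\]
since $\nabla v$ is bounded and $|(\operatorname{adj}R)\zeta|=\det R$ for rotations $R$. As the degree is $1$, the push-forward of $\det\nabla v\,\cL^d$ is $\cL^d$ on $B_{3/2}$. Consequently
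\begin{equation}\label{Dz}
|D_\zeta z|\le\cL^d+C\,v_\#(g_v\cL^d)\quad\text{on }B_{3/2}.
\end{equation}
The set $v(V)$ is covered by balls of radii $Cr_i$. Outside these balls, the last measure in \eqref{Dz} has mass at most $Ce$, by \eqref{gv}.

\emph{Step 3: most distances are preserved.} Let $N(w)$ be the number of preimages of $w$ in $B_2$, and let $N_-(w)$ count those with $\det\nabla v<0$. Then $N=1+2N_-$ a.e.\ in $B_{3/2}$, so
\[
\int_{B_{3/2}\cap\{N\ge2\}}N\le3\int_{B_{3/2}} N_-\le C(e+\delta).
\]
Let $H$ be the set of $x\in B_1$ with $\det\nabla v(x)\ge\frac12$ and $N(v(x))=1$. The area formula and \eqref{gv} show that $|B_1\setminus H|\le C(e+\delta)$. On $H$ we have $z\circ v=\mathrm{id}$, and $|v(E)|\ge|E|/2$ for $E\subset H$.

Apply Lemma~\ref{slice} to $v$, using $|\nabla v\,\zeta|\le1+g_v$. Apply it also to $z$, using \eqref{Dz}, and pull the exceptional pairs back to $H\times H$. We obtain
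\begin{equation}\label{pairs}
\bigl||v(x)-v(x')|-|x-x'|\bigr|\le t
\end{equation}
for all $(x,x')\in B_1^2$ outside a set of measure $C(\delta+e+e/t)$. Take $t=Ke$. This measure is as small as we like if $K$ is large and $e,\delta$ are small.

\emph{Step 4: a simplex.} By Fubini's theorem we can choose $x_0,\dots,x_d$ close to $0,e_1/2,\dots,e_d/2$ with two properties. All pairs $(x_i,x_j)$ satisfy \eqref{pairs}. Moreover, for $x\in B_1$ outside a set of measure $\kappa/2$, all pairs $(x,x_i)$ satisfy \eqref{pairs}.

Define the matrix $F$ by $F(x_i-x_0)=v(x_i)-v(x_0)$. It is close to $\Id$, and polarization gives $|F^\top F-\Id|\le Ct$. Hence $|F-R|\le Ct$ for some $R\in\SO(d)$. For $x$ as above, polarization also gives
\[
(v(x)-v(x_0))\cdot F(x_i-x_0)=(x-x_0)\cdot(x_i-x_0)+O(t),\qquad i=1,\dots,d.
\]
Thus $|v(x)-v(x_0)-R(x-x_0)|\le Ct$. Finally, $v=y$ outside a set of measure $C(e+\delta)\le\kappa/2$.
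\end{proof}

\begin{lemma}\label{bdry}
For a bounded Lipschitz domain $U$ there is $K_0=K_0(U)$ such that Lemma~\ref{meas} holds for all $x\in U$ and $s\le\operatorname{diam}U$, with $U\cap B(x,s)$ and $U\cap B(x,K_0s)$ in place of $B(x,s)$ and $B(x,10s)$.
\end{lemma}

\begin{proof}
The points of $U\cap B(x,s)$ within distance $\tau s$ of $\partial U$ have measure at most $C\tau s^d$. Choose $\tau$ so that this is at most $\kappa s^d/2$. By the Harnack chain property of Lipschitz domains, the other points are covered by a family of at most $C(\tau)$ balls of radius $c\tau s$ with two properties. Their tenfold enlargements lie in $U\cap B(x,K_0s)$, where $K_0$ does not depend on $\tau$. Any two of them are joined by a chain in the family whose consecutive members share half their volume. Apply Lemma~\ref{meas} to each ball, with a sufficiently small exceptional fraction, and compare the rigid motions along the chains by (F3).
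\end{proof}

\subsection{Proof of Theorem~\ref{rig}}

Fix $K\ge\max\{16K_0,100\}$. For a small $\eta'>0$, let
\[
F=\{x\in U:\ \cH^{d-1}(J_y\cap B(x,s))\le\eta's^{d-1}\text{ for all }s>0\}.
\]
By Vitali's lemma, $U\setminus F$ is covered by a union $\omega$ of balls that meet $J_y$ and satisfy $\sum r_i^{d-1}\le C\cH^{d-1}(J_y)/\eta'$. If $|F|=0$, take $v=a=\mathrm{id}$. So assume $|F|>0$.

For small $\varrho>0$ put $\ell(x)=K^{-1}\max\{\varrho,\dist(x,F)\}$. Choose a maximal family of points $x_i\in U$ for which the balls $B(x_i,\ell_i/3)$ are disjoint, where $\ell_i=\ell(x_i)$. Since $\ell$ is $1/K$-Lipschitz, the balls $B(x_i,\ell_i)$ cover $U$ and the balls $B_i^*=B(x_i,K\ell_i/2)$ have bounded overlap. Let $(\phi_i)$ be a partition of unity on $U$ subordinate to the balls $B(x_i,2\ell_i)$, with $|\nabla\phi_i|\le C/\ell_i$. Write $i\sim j$ if two of these balls meet. In that case $\ell_i$ and $\ell_j$ are comparable and $B(x_j,\ell_j)\subset B(x_i,8\ell_i)$.

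Each $B_i^*$ lies in a ball of radius $2K\ell_i$ centred in $F$. So if $\eta'$ is small, Lemma~\ref{bdry} applies at $x_i$ with $s=8\ell_i$. It gives rigid motions $a_i$ with
\begin{equation}\label{ai}
|y-a_i|\le C\ell_ig_i,\qquad\text{where}\quad g_i=\ell_i^{-d}\int_{U\cap B_i^*}g,
\end{equation}
on $U\cap B(x_i,8\ell_i)$ outside a set of measure $\kappa\ell_i^d$. Since $|U\cap B(x_j,\ell_j)|\ge c\ell_j^d$, we can fix $\kappa=\kappa(U)$ so small that (F3) yields
\[
\ell_i^{-1}\|a_i-a_j\|_{L^\infty(B(x_i,2\ell_i))}+|\nabla a_i-\nabla a_j|\le C(g_i+g_j)\qquad\text{for }i\sim j.
\]
The map $v_\varrho=\sum\phi_ia_i$ therefore satisfies $|\nabla v_\varrho-\nabla a_i|\le C\sum_{j\sim i}g_j$ on $U\cap B(x_i,2\ell_i)$. By Jensen's inequality and the bounded overlap,
\[
\int_U\dist^p(\nabla v_\varrho,\SO(d))\le C\sum_i\ell_i^dg_i^p\le C\int_Ug^p .
\]
By (F1), $\|v_\varrho-a^\varrho\|_{W^{1,p}}\le C\|g\|_{L^p}$ for some rigid motion $a^\varrho$.

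Let $x\in F$ be a Lebesgue point of $y$ and $g$, and let $\varrho\to0$. If $\phi_i(x)\neq0$, then $\ell_i\le C\varrho$ and $g_i$ is bounded. So \eqref{ai} forces $a_i(x)\to y(x)$. Hence $v_\varrho\to y$ a.e.\ in $F$. As $|F|>0$, the motions $a^\varrho$ stay bounded. Along a subsequence, $a^\varrho\to a$ and $v_\varrho\rightharpoonup v$ in $W^{1,p}$. These limits have the required properties. \qed

\subsection{A logarithmic estimate}

Every rigid motion $a$ of $\R^3$ is a screw motion. If $\mathfrak l$ is its axis, then
\begin{equation}\label{screw}
|a(X)-X|\ge2^{-1/2}|\nabla a-\Id|\dist(X,\mathfrak l).
\end{equation}
We record a consequence. Suppose that $|a(0)|+|\nabla a-\Id|\ge c$. Then, for small $s$,
\begin{equation}\label{tube}
\{X:\ |X|\le T,\ |a(X)-X|<s\}\ \text{ lies within distance $Cs$ of a line},
\end{equation}
where $C=C(c,T)$. Indeed, the set is empty if $|\nabla a-\Id|\le c/(2T+2)$, and otherwise \eqref{screw} applies.

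\begin{lemma}\label{log}
Let $U\subset\R^3$ be a bounded Lipschitz domain. Let $y_k\in SBV(U;\R^3)$ satisfy $\sup_k\cH^2(J_{y_k})<\infty$ and $\|\dist(\nabla y_k,\SO(3))\|_{L^2(U)}\to0$. Then there is $C$ such that, for all $\lambda>0$,
\[
\limsup_{k\to\infty}\int_U\frac{|\nabla y_k-\Id|}{\lambda+|y_k(X)-X|}\,dX\le C .
\]
\end{lemma}

\begin{proof}
Take a grid of cubes $q$ of side $\rho$. Call $q$ good if the concentric cube $3q$ lies in $U$ and $\cH^2(J_{y_k}\cap3q)\le\eta\rho^2$. Apply Theorem~\ref{rig}, suitably scaled, on $3q$. We fix $\eta$ so small that the exceptional set $\omega_q$ has volume at most $|q|/4$. At most $C\rho^{-2}$ cubes meet $U$ without being good, and $\sum_q|\omega_q|\le C\rho$.

Group the good cubes into components $P_l$ by joining cubes that share a face. Then $\sum_l\operatorname{Per}(P_l)\le C$, independently of $\rho$ and $k$. Fix $\rho$ and let $k\to\infty$. By (F3), the rigid motions of adjacent good cubes differ by $o(1)$. So there are rigid motions $a_l$, depending on $k$, such that $y_k-a_l$ and $\nabla y_k-\nabla a_l$ are $o(1)$ in $L^2(P_l\setminus\bigcup_q\omega_q)$. The rest of $U$ has volume at most $C\rho$. By \eqref{screw}, the integral is at most
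\[
\frac{C\rho}\lambda+o(1)+\sum_l\int_{P_l}\frac{\sqrt2\,dX}{\dist(X,\mathfrak l_l)} ,
\]
where $\mathfrak l_l$ is the axis of $a_l$. The unit field $\nabla\dist(\cdot,\mathfrak l)$ has divergence $1/\dist(\cdot,\mathfrak l)$. Hence the last sum is at most $\sqrt2\sum_l\operatorname{Per}(P_l)$. Let $k\to\infty$ and then $\rho\to0$.
\end{proof}

\section{Compactness}

We first consider $SBV$ maps $y_k$ on a cylinder over a bounded Lipschitz domain $S'\subset\R^2$. For integers $j$, set
\[
P_j=(j-1,j+1)\times S',\qquad \epsilon_j=\|\dist(\nabla y_k,\SO(3))\|_{L^2(P_j)}.
\]
We suppress the dependence on $k$. Suppose there are numbers $E_j$ with
\begin{equation}\label{Ej}
h^{-1}\epsilon_j^2+\cH^2(J_{y_k}\cap P_j)\le CE_j,\qquad\sum_jE_j\le C .
\end{equation}
Theorem~\ref{rig} on $P_j$ gives $v_j,a_j,\omega_j$ with $\|v_j-a_j\|_{H^1(P_j)}\le C\epsilon_j$ and $|\omega_j|\le CE_j^{3/2}$. Put $R_j=\nabla a_j$.

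Fix any $\eta>0$ so small that $E_j\le\eta$ implies $|\omega_j|\le|S'|/4$, and call such indices \emph{quiet}. At most $C/\eta$ indices are not quiet. For an affine map $b$, write $\|b\|_j=|b(je_1)|+|\nabla b|$.

\begin{lemma}\label{chain}
If $j$ and $j+1$ are quiet, then
\begin{equation}\label{nb}
\|a_{j+1}-a_j\|_j\le C(\epsilon_j+\epsilon_{j+1})\le C\sqrt h .
\end{equation}
Let $j<j'$ be quiet. Let $\Delta$ be the maximum of $\|a_{i'}-a_i\|_i$ over successive quiet indices $j\le i<i'\le j'$. Then
\begin{equation}\label{ch}
|R_{j'}-R_j|\le C\sqrt{h(j'-j)}+C\Delta,\qquad|a_{j'}(j'e_1)-a_j(je_1)|\le(1+\Delta)(j'-j).
\end{equation}
\end{lemma}

\begin{proof}
The maps $v_j$ and $v_{j+1}$ agree on at least half of $P_j\cap P_{j+1}$, so (F3) gives \eqref{nb}. To get the first bound in \eqref{ch}, sum \eqref{nb} using the Cauchy--Schwarz inequality and $\sum\epsilon_j^2\le Ch$. The remaining pairs, with $i'>i+1$, are bounded in number. For the second bound, sum $|a_{i'}(i'e_1)-a_i(ie_1)|\le i'-i+\Delta$.
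\end{proof}

\begin{prop}\label{sbvcomp}
Assume \eqref{Ej} for $2\le j\le L/h-2$, and let the rescalings of $hy_k$ be bounded in measure. Along a subsequence, there are a finite set $\Sigma$ and $(\yb,R)\in\cA$ with $J(\yb,R)\subset\Sigma$ such that the following holds on each compact interval $I\subset(0,L)\setminus\Sigma$.
\begin{enumerate}
\item[(a)] For large $k$, all $j$ with $hj\in I$ are quiet. Uniformly in these $j$, we have $R_j-R(hj)\to0$ and $ha_j(je_1)-\yb(hj)\to0$.
\item[(b)] There are Sobolev maps $v^k$ that equal $y_k$ on $(P_j\cap P_{j+1})\setminus(\omega_j\cup\omega_{j+1})$. After rescaling, $\{v^k\ne y_k\}$ has vanishing measure in $I\times S'$. The rescalings $G_k$ of the functions equal to $h^{-1}(R_j^\top\nabla v^k-\Id)$ on $P_j\cap P_{j+1}$ converge weakly in $L^2(I\times S')$ to
\[
G=\bigl(A(0,x')^\top+g\,\big|\,\partial_2\alpha\,\big|\,\partial_3\alpha\bigr),\qquad A=R^\top R',
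\]
for some $g\in L^2(I;\R^3)$ and $\alpha\in L^2(I;H^1(S';\R^3))$.
\end{enumerate}
\end{prop}

\begin{proof}
Along a subsequence, the points $hj$ with $j$ not quiet converge to a finite set $\Sigma$. Interpolate the values $R_j$ and $ha_j(je_1)$ affinely between the points $hj$. By \eqref{nb}, the first interpolant is bounded in $H^1(I)$, independently of $I$. The second has derivative $R_je_1+O(\sqrt h)$. Since $h\sum_j|\omega_j|\le Ch$, the second interpolant differs from the rescaling of $hy_k$ by $o(1)$ in measure, so it is bounded. A further subsequence satisfies (a).

Let $\phi_j(X_1)=(1-|X_1-j|)^+$ and $v^k=\sum_j\phi_jv_j$. By \eqref{nb},
\[
\|v^k-a_j\|_{H^1(P_j\cap P_{j+1})}\le C(\epsilon_j+\epsilon_{j+1}).
\]
So $G_k$ and the rescalings $\alpha_k$ of $h^{-1}R_j^\top(v^k-a_j)$ are bounded in $L^2(I\times S')$. Let $G$ and $\alpha$ be weak limits. For $s=2,3$ we have $G_ke_s=\partial_s\alpha_k$, hence $Ge_s=\partial_s\alpha$.

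Next, $\partial_s(R_jG_ke_1)$ is the distributional $x_1$-derivative of the rescaling of $\partial_sv^k$, and this rescaling tends to $Re_s$. Thus $\partial_s(RGe_1)=R'e_s$, that is, $\partial_s(Ge_1)=Ae_s$. As $S'$ is connected, (b) follows.
\end{proof}

We return to lattice deformations with bounded energy. Fix Lipschitz domains $S_1\Subset S_2\Subset\cdots$ that exhaust $S$, and take $S'=S_n$. Let $E_j$ be the part of $\cE_k(y_k)$ that comes from cells meeting $\{|X_1-j|\le1\}$. For large $k$, all cells that meet $P_j$ are interior. So \eqref{Ej} follows from (A2) and \eqref{interp}.

We adapt $\omega_j$ to the lattice. Triple its balls of radius at least $\e$ and discard the others. Then add a ball of radius $6\e$ about the centre of each broken cell meeting $\bar P_j$. The resulting \emph{lattice balls} satisfy
\begin{equation}\label{balls}
r_i\ge\e,\qquad\sum_ir_i^2\le CE_j .
\end{equation}
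A cell in $\bar P_j$ is \emph{clean} if it is not contained in a lattice ball. Every discarded ball touches a broken cell. Hence a clean cell $Q$ is intact and misses $\omega_j$. On such a cell $v_j=y_k$ is trilinear, and equivalence of norms gives
\begin{equation}\label{clean}
|\bar\nabla y_k-R_j\bId|^2+\max_Q|y_k-a_j|^2\le C\e^{-3}\|v_j-a_j\|_{H^1(Q)}^2 .
\end{equation}

\begin{thm}\label{comp}
If $\sup_k\cE_k(y_k)<\infty$ and $(\yb_k)$ is bounded in measure, then a subsequence of $(y_k)$ converges to an element of $\cA$.
\end{thm}

\begin{proof}
By \eqref{balls}, the rescaled clean cells exhaust $(0,L)\times S_n$ in measure. Proposition~\ref{sbvcomp}(a) and \eqref{clean} then give convergence in measure on $(0,L)\times S_n$. The limit does not depend on $x'$, hence not on $n$. Take a diagonal subsequence.
\end{proof}

\section{Main result}

For a skew-symmetric matrix $A$, the elastic density of \cite{MM} is
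\begin{equation}\label{Qrel}
\cQ^{\rm rel}_S(A)=\min_{g\in\R^3,\ \alpha\in H^1(S;\R^3)}\int_S\cQ_3\bigl(A(0,x')^\top+g\,\big|\,\partial_2\alpha\,\big|\,\partial_3\alpha\bigr)\,dx' .
\end{equation}
Let $r>0$ and let $\mathcal O\subset\R^3\times\SO(3)$ be open. Define $m_k(r,\mathcal O)$ as the infimum of $\cE_k(y)$ over deformations of the infinite rod such that, for some $(u',\Theta')\in\mathcal O$,
\[
y(X)=X\ \text{ for }X_1\le-r/h,\qquad y(X)=\Theta'X+u'/h\ \text{ for }X_1\ge r/h .
\]
We write $m_k^r(u,\Theta)$ when $\mathcal O=\{|u'-u|+|\Theta'-\Theta|<r\}$. This quantity is nonincreasing in $r$. The cell formulas are
\[
\ph^-(u,\Theta)=\sup_{r>0}\liminf_{k\to\infty}m_k^r(u,\Theta),\qquad
\ph^+(u,\Theta)=\sup_{r>0}\limsup_{k\to\infty}m_k^r(u,\Theta).
\]
For $(\yb,R)\in\cA$ set
\[
E^\pm_{\lim}(\yb,R)=\frac12\int_0^L\cQ^{\rm rel}_S(R^\top R')\,dx_1+\sum_{\sigma\in J(\yb,R)}\ph^\pm(u_\sigma,\Theta_\sigma),
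\]
and set $E^\pm_{\lim}=+\infty$ outside $\cA$.

\begin{thm}\label{main}
Let $h_k\to0$ and $kh_k\to\infty$, and assume \textup{(A1)--(A4)}.
\begin{enumerate}
\item[(i)] If $y_k\to(\yb,R)$, then $\liminf_k\cE_k(y_k)\ge E^-_{\lim}(\yb,R)$.
\item[(ii)] For each $(\yb,R)\in\cA$ there are $y_k\to(\yb,R)$ with $\limsup_k\cE_k(y_k)\le E^+_{\lim}(\yb,R)$.
\item[(iii)] Every subsequence has a further subsequence along which $\ph^-=\ph^+$, so that $\cE_k$ $\Gamma$-converges along it. The whole sequence $\Gamma$-converges if and only if $\ph^-=\ph^+$.
\item[(iv)] We have $c\le\ph^-\le\ph^+\le C$ away from $(0,\Id)$. Under \textup{(A5)}, $\ph^-$ and $\ph^+$ are constants $\gamma^-$ and $\gamma^+$ there. If \textup{(A6)} holds as well, then $\gamma^-=\gamma^+=:\gamma$, and the whole sequence $\Gamma$-converges to
\begin{equation}\label{limit}
\frac12\int_0^L\cQ^{\rm rel}_S(R^\top R')\,dx_1+\gamma\,\#J(\yb,R).
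\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}\label{ultra}
Parts (i)--(iii) also hold for the ultrathin model of \cite{SZ2}, with the elastic density found there, and without its monotonicity assumption (W4). See Section~\ref{sec:ultra}.
\end{rem}

For the continuum version, let $W\colon\R^{3\times3}\to[0,\infty]$ be Borel, frame indifferent and of class $C^2$ near $\SO(3)$. Assume $W(\Id)=0$ and $W\ge c\dist^2(\cdot,\SO(3))$. Let $\gamma_0>0$. On the rod $(0,L)\times hS$, consider the Griffith energy $\int W(\nabla y)+\gamma_0h^2\cH^2(J_y)$, divided by $h^4$. In our units it reads
\[
\mathcal F_k(y)=\frac1h\int_{(0,L/h)\times S}W(\nabla y)\,dX+\gamma_0\cH^2(J_y),\qquad y\in SBV((0,L/h)\times S;\R^3).
\]
Here $y_k\to(\yb,R)$ means that the rescalings of $hy_k$ and $\nabla y_k$ converge in measure to $\yb$ and $R$.

\begin{thm}\label{cont}
For every sequence $h_k\to0$, the functionals $\mathcal F_k$ $\Gamma$-converge to \eqref{limit} on $\cA$, and to $+\infty$ elsewhere. Here $\cQ_3$ is the quadratic form of $\nabla^2W(\Id)$ and $\gamma=\gamma_0|S|$. If $\mathcal F_k(y_k)$ is bounded and the rescalings of $hy_k$ are bounded in measure, then a subsequence converges.
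\end{thm}

\section{Proof of the lower bound}

Let $y_k\to(\yb,R)$. Passing to a subsequence, we may assume that $\cE_k(y_k)$ has a finite limit. Then $(\yb,R)\in\cA$ by Theorem~\ref{comp}. Fix $n$ and apply Proposition~\ref{sbvcomp} with $S'=S_n$.

\subsection{First step -- elastic part}

Let $I\subset(0,L)\setminus\Sigma$ be a compact interval. Call a cell \emph{regular} if, for some $j$, it lies in $\bar P_j\cap\bar P_{j+1}$, is clean for both $j$ and $j+1$, and satisfies $|\bar\nabla y_k-R_j\bId|\le h^{3/4}$. By \eqref{balls}, \eqref{clean} and Chebyshev's inequality, the rescaled regular cells exhaust $I\times S_n$ in measure.

Let $\bar G_k$ be the rescaling of the function equal to $h^{-1}(R_j^\top\bar\nabla y_k-\bId)$ on regular cells and to zero elsewhere. It is bounded in $L^2$ by \eqref{clean}. We claim that $\bar G_k\rightharpoonup G\,\bId$.

Fix $s\in\{1,2,3\}$. A cell has four edges parallel to $e_s$. Taking the difference of the columns of $\bar G_k$ along each of them defines four functions. Outside a set of vanishing measure, these functions are translates of one another by vectors that tend to zero. Being bounded in $L^2$, they have the same weak limit along any subsequence on which they converge. On a regular cell, their mean is the cell average of $G_ke_s$, because $v^k=y_k$ is trilinear there. So the common limit is $Ge_s$. A matrix whose columns sum to zero is determined by its differences along the edges, and the claim follows.

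Since $\beta_k\ge h$, assumption (A3) applies on regular cells for large $k$. By (A1) and Taylor's formula, $\Wc^{(k)}\ge\frac12h^2\cQ_0(\bar G_k)-o(h^2)|\bar G_k|^2$ there. Weak lower semicontinuity now gives
\begin{equation}\label{el}
\liminf_{k\to\infty}\frac{\e^3}h\sum_{Q\text{ over }I}W_Q^{(k)}\ge\frac12\int_{I\times S_n}\cQ_3(G)\,dx\ge\frac12\int_I\cQ^{\rm rel}_{S_n}(R^\top R')\,dx_1 .
\end{equation}

We also note that $\cQ^{\rm rel}_{S_n}\uparrow\cQ^{\rm rel}_S$. Monotonicity is clear. In \eqref{Qrel} we may take $g\parallel e_1$, absorbing $g_2,g_3$ into $\alpha_1$. The integral then controls $g$, $\nabla\alpha_1$ and the symmetric gradient of $(\alpha_2,\alpha_3)$. Normalize the minimizers for $S_n$ on $S_1$ by subtracting constants and infinitesimal planar rotations. By Korn's inequality, a subsequence converges weakly in $H^1_{\rm loc}(S)$. By Korn's inequality on $S$, the limit is admissible for $\cQ^{\rm rel}_S$. Lower semicontinuity gives the assertion.

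\subsection{Second step -- rigid boundary conditions}

\begin{lemma}\label{glue}
There are $\kappa_n\to0$ and $\eta_n>0$ such that the following holds for $S'=S_n$, $n\ge2$, and large $k$. If $E_j\le\eta_n$, there is a deformation that equals $a_j$ for $X_1\le j-\frac12$ and $y_k$ for $X_1\ge j+\frac12$, and whose cells meeting $\{|X_1-j|\le\frac12\}$ contribute at most $\kappa_n$ to $\cE_k$. The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
We write $C_n$ for constants that depend on $n$. Let $0<\tau<\frac18$. Let $\phi(X_1)$ be $0$ for $X_1\le j$, be $1$ for $X_1\ge j+\tau$, and be affine in between. Put $y^1=a_j+\phi(y_k-a_j)$ on the atoms.

Call the cells that meet $\{j\le X_1\le j+\tau\}$ transition cells. On every other cell, $y^1$ equals $y_k$ or $a_j$. By \eqref{clean}, summing over the clean transition cells gives
\[
\sum_Q\st^2(\vec y^{\,1}(Q))\le C_n\tau^{-2}\e^{-3}hE_j=C_n\tau^{-2}\e^{-2}\beta_kE_j .
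\]
So at most $C_n\tau^{-2}\e^{-2}E_j$ of these cells are broken for $y^1$. By (A2), the others contribute at most $C_n\tau^{-2}E_j$ to $\cE_k(y^1)$.

Let $Y$ be the set of atoms that lie in one of the following:
\begin{itemize}
\item a clean transition cell that is broken for $y^1$;
\item a lattice ball that meets a transition cell;
\item the set $[j-\e,j+\tau+\e]\times(\R^2\setminus S_{n-1})$.
\end{itemize}
If $E_j$ is small and $k$ is large, then $Y\subset\{|X_1-j|<\frac12\}$. Moreover, every transition cell with an atom outside $Y$ is clean and is intact for $y^1$. A mixed cell meets the boundary of one of the listed sets. By \eqref{balls}, the number of mixed cells is therefore at most
\[
\e^{-2}\bigl(C_n\tau^{-2}E_j+C_n\tau+C|S\setminus S_{n-1}|+o(1)\bigr).
\]
Detach $Y$. The energy in question is then at most
\[
C_n\tau^{-2}E_j+C_n\tau+C|S\setminus S_{n-1}|+o(1).
\]
Choosing first $\tau$ and then $\eta_n$, we obtain the lemma with $\kappa_n=C|S\setminus S_{n-1}|+1/n$.
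\end{proof}

From now on, quiet indices for $S_n$ are defined with a threshold $\eta\le\eta_n$.

\subsection{Third step -- cracks and kinks}

Fix $r>0$ and $\sigma\in J(\yb,R)$. Let $\rho<r$ be so small that $\sigma$ is the only point of $\Sigma\cup\{0,L\}$ in $[\sigma-\rho,\sigma+\rho]$. Choose quiet indices $j^\pm$ with $hj^\pm\to\sigma\pm\rho/2$. By Lemma~\ref{glue}, we can replace $y_k$ by $a_{j^-}$ to the left of $j^-$ and by $a_{j^+}$ to the right of $j^+$. This gives a deformation of the infinite rod.

Translate it by a lattice vector $t_ke_1$ with $ht_k\to\sigma$, and compose it with a rigid motion so that it is the identity on the left. On the right it then equals $\Theta'X+u'/h$, where
\[
\Theta'=R_{j^-}^\top R_{j^+},\qquad u'=hR_{j^-}^\top(a_{j^+}-a_{j^-})(t_ke_1).
\]
By Proposition~\ref{sbvcomp}(a), $(u',\Theta')$ is within $r$ of $(u_\sigma,\Theta_\sigma)$ if $\rho$ is small and $k$ is large. Hence the cells over $(\sigma-\rho,\sigma+\rho)$ contribute at least $m_k^r(u_\sigma,\Theta_\sigma)-2\kappa_n$ to $\cE_k(y_k)$.

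Add these bounds over $\sigma$, and add \eqref{el} for the intervals at distance $\rho$ from $\Sigma\cup\{0,L\}$. Letting $\rho\to0$, $r\to0$ and $n\to\infty$, in this order, proves Theorem~\ref{main}(i). \qed

\section{Proof of the upper bound}

\subsection{Analysis of the cell formula}

For a subsequence $\cK$, let $\ph^\pm_\cK$ be the cell formulas computed along $\cK$. At each point $(u,\Theta)$,
\begin{equation}\label{sub}
\ph^-=\min_\cK\ph^+_\cK,\qquad\ph^+=\sup_\cK\ph^-_\cK .
\end{equation}
For the first identity, choose $k_i\uparrow\infty$ with $m_{k_i}^{1/i}\le\ph^-+1/i$ and use monotonicity in $r$. For the second, fix $r$ and choose $\cK$ to realize $\limsup_km_k^r$.

We say that deformations $y_k$, $k\in\cK$, of the infinite rod are \emph{severed} if
\[
y_k(X)=X\ \text{ for }X_1\le-\ell_k,\qquad y_k(X)=\Theta_kX+b_k\ \text{ for }X_1\ge\ell_k,
\]
and one of the following holds:
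\[
\frac{|b_k|}{1+\ell_k}\to\infty,\qquad\text{or}\qquad h\ell_k\to0\ \text{ and }\ \inf_k|\Theta_k-\Id|>0 .
\]
Let $(u,\Theta)\ne(0,\Id)$. Taking almost minimizers of $m_k^{r_k}(u,\Theta)$ with $r_k\to0$, along a subsequence of $\cK$, we get a severed sequence whose energy tends to $\ph^-_\cK(u,\Theta)$.

\begin{lemma}\label{locate}
Let $(y_k)$ be severed with bounded energy, and fix $n$. For all large $k$ there are successive quiet indices $i<i'$ with $2\le i'-i\le C$ and $\|a_{i'}-a_i\|_i\ge c$. Moreover, $c\le\ph^-\le\ph^+\le C$ away from $(0,\Id)$.
\end{lemma}

\begin{proof}
Apply \eqref{ch} with $j'=-j=\lceil\ell_k\rceil+2$. Then $a_j=\mathrm{id}$ and $a_{j'}=\Theta_kX+b_k$. If $\Delta\to0$ along a subsequence, we get $|b_k|\le C(1+\ell_k)$ and $|\Theta_k-\Id|\le C\sqrt{h\ell_k}+o(1)$. This is impossible, so $\Delta\ge c$. By \eqref{nb}, the pair that attains $\Delta$ has $i'\ge i+2$. In particular some index is not quiet, which gives $\ph^-\ge c$.

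For the upper bound, use the two prescribed rigid motions on $\{X_1<0\}$ and $\{X_1>0\}$, and detach the layer $\{X_1=0\}$. Each of the $O(\e^{-2})$ adjacent cells arises from a rigid cell as in (A4).
\end{proof}

\begin{prop}\label{cut}
Assume \textup{(A5)}. If $(y_k)_{k\in\cK}$ is severed, then $\ph^-_\cK(u,\Theta)\le\liminf_k\cE_k(y_k)$ for every $(u,\Theta)$.
\end{prop}

\begin{proof}
We may assume that $\cE_k(y_k)\to E<\infty$. Fix $n$. The constants below may depend on $n$.

\emph{Step 1: localization.} Apply Lemma~\ref{glue} at the indices $i$ and $i'$ from Lemma~\ref{locate}, and normalize by a lattice translation and a rigid motion. We obtain deformations, still called $y_k$, of energy at most $E+2\kappa_n+o(1)$, such that
\[
y_k=\mathrm{id}\ \text{ for }X_1\le-T,\qquad y_k=\bar a_k\ \text{ for }X_1\ge T .
\]
Here $T$ is independent of $k$, and the rigid motions $\bar a_k$ satisfy $|\bar a_k(0)|+|\nabla\bar a_k-\Id|\ge c$. The set $U=(-T-1,T+1)\times S$ meets $O(\e^{-2})$ broken or boundary cells. By \eqref{interp}, Lemma~\ref{log} applies to the interpolations on $U$.

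\emph{Step 2: finding a cut.} Put $f(X)=|y_k(X)-X|$ and $T_k=\e\lceil T/\e\rceil$. Fix small $s,\lambda>0$. For $0<t<s$, let $Z_t$ be the set of atoms with $X_1\le T_k$ and $f<t$. It contains all atoms with $X_1\le-T$.

Call a pair of atoms in a common cell \emph{close} if their images have distance less than $\e M_k$. Call a cell \emph{critical} if it contains a close pair with exactly one atom in $Z_t$. A mixed cell to the right of $T_k$ has an atom with $X_1=T_k$ and $f<s$. By \eqref{tube}, there are at most $C(s+\e)\e^{-2}$ such cells.

Let $N(t)$ be the number of critical cells to the left of $T_k$. Then
\[
\int_0^s\frac{N(t)}{\lambda+t}\,dt\le\sum_Q\ \sum_{\{X,\bar X\}\subset Q\text{ close}}\bigl|\log(\lambda+f(X))-\log(\lambda+f(\bar X))\bigr| ,
\]
where $Q$ runs over the cells with $-T-\e\le X_1\le T_k$. Each broken or boundary cell contributes at most $C\e M_k/\lambda$. Together these cells contribute $o(\e^{-2})$. On an intact cell, $f$ oscillates by at most $C\e(1+\sqrt{\beta_k})$, which tends to zero. For large $k$, such a cell therefore contributes at most
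\[
C\e^{-2}\int_Q\frac{|\nabla y_k-\Id|}{\lambda+f}\,dX .
\]
By Lemma~\ref{log}, the whole sum is at most $(C+o(1))\e^{-2}$, with $C$ independent of $\lambda$. So we can choose $t=t_k$ for which the total number of critical cells is at most
\[
\e^{-2}\bigl(C\delta+o(1)\bigr),\qquad\delta=s+\frac1{\log(1+s/\lambda)} .
\]
Since $M_k\ge\e^{-1/2}$ and $\beta_k=h/\e$, all pairs in an intact cell are close for large $k$. A mixed cell that is not critical is thus a broken or boundary cell. Hence there are $O(\e^{-2})$ mixed cells in all.

\emph{Step 3: moving the right-hand piece.} For $|b|<1$ define
\[
y^b=y_k\ \text{ on }Z_t,\qquad y^b=\Theta\,\bar a_k^{-1}(y_k)+u/h+b\ \text{ elsewhere}.
\]
A given pair with exactly one atom in $Z_t$ is close for $y^b$ only if $b$ lies in a ball of radius $\e M_k$. Averaging over $b$, we find one for which at most $C(\e M_k)^3\e^{-2}=o(\e^{-2})$ cells are critical for $y^b$.

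Detach the atoms of all cells that are critical for $y_k$ or for $y^b$. For any other mixed cell, (A5) compares the energies of $y^b$ and $y_k$. For a cell that is not mixed, these energies are equal by (A1). The resulting deformation therefore has energy at most $E+2\kappa_n+C\delta+C\theta_k+o(1)$.

For each $r>0$, this deformation is admissible for $m_k^r(u,\Theta)$ once $k$ is large. Let $k\to\infty$, $\lambda\to0$, $s\to0$ and finally $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
The bounds are in Lemma~\ref{locate}. Assume (A5). Apply Proposition~\ref{cut} to a severed sequence that realizes $\ph^-_\cK$ at a point other than $(0,\Id)$. It follows that $\ph_\cK^-$ is a constant $\gamma_\cK^-$ away from $(0,\Id)$, for every $\cK$. By \eqref{sub}, $\ph^+$ is constant there too, and $\gamma^+=\sup_\cK\gamma_\cK^-$.

Now assume (A6) as well. We cut a thinner rod out of an almost optimal thicker one. Along a subsequence of indices $l$, take $r_l\to0$ and deformations $w_l$ that are admissible for $m_l^{r_l}(e_1,\Id)$ and satisfy $\cE_l(w_l)\to\gamma^-$. For each $k$ choose such an $l=l(k)\ge k$ so that $\e_l/\e_k\to0$.

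Rescale both lattices to $\Z^3$. A layer of the $k$-th rod has $(|S|+o(1))\e_k^{-2}$ interior cells and $O(\e_k^{-1})$ boundary cells. There are $(|S|+o(1))\e_l^{-2}$ translations $\zeta\in\{0\}\times\Z^2$ that move all these cells into interior cells of the $l$-th rod. For each such $\zeta$, regard $w_l(\cdot+\zeta)-\zeta$ as a deformation of the $k$-th infinite rod. Detach the atoms of those boundary cells $Q$ for which $\st^2(\vec w_l(Q+\zeta))>c\beta_k$. By (A2) and (A4), the result $y^\zeta$ satisfies
\[
E^{(k)}(y^\zeta)\le\sum_{Q\text{ interior}}\Wc^{(k)}(\vec w_l(Q+\zeta))+C\sum_{Q\text{ boundary}}\Wc^{(k)}(\vec w_l(Q+\zeta)).
\]
Average over $\zeta$ and use (A6). For some $\zeta$, and with $Q$ now running over the interior cells of the $l$-th rod,
\[
\cE_k(y^\zeta)\le(1+o(1))\frac{\e_l^2}{\beta_k}\sum_Q\Wc^{(k)}(\vec w_l(Q))\le(1+o(1))\,\cE_l(w_l).
\]
In lattice units, $y^\zeta$ is rigid outside a window of length $O(r_ll+1)$. The translation between its two ends has length $(1+o(1))l$, because $|\zeta|\le Ch_ll$. Also $\e_kl\to\infty$. So these deformations are severed. Proposition~\ref{cut} gives $\gamma^-_\cK\le\gamma^-$ for every $\cK$, hence $\gamma^+=\gamma^-$. The $\Gamma$-convergence follows from parts (i) and (ii).
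\end{proof}

\subsection{Construction of recovery sequences}\label{sec:rec}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
First consider an interval $I$ on which $R$ is smooth, is constant near the ends, and satisfies $\yb'=Re_1$. Let $g\in C_c^\infty(I;\R^3)$ and $\alpha\in C_c^\infty(I\times\R^2;\R^3)$, and let $q$ be a primitive of $Rg$. With $x_1=hX_1$, use the ansatz of \cite{MM}:
\begin{equation}\label{ansatz}
y_k(X)=h^{-1}\yb(x_1)+R(x_1)(0,X')^\top+q(x_1)+hR(x_1)\alpha(x_1,X').
\end{equation}
This map is rigid near the ends of $I$. With $G$ as in Proposition~\ref{sbvcomp}(b), it satisfies $R^\top\nabla y_k=\Id+hG+O(h^2)$ and $\nabla^2y_k=O(h)$. Hence
\[
R^\top\bar\nabla y_k=(\Id+hG)\bId+O(h^2+h\e).
\]
By (A3), the contribution of the interior cells to $\cE_k$ tends to $\frac12\int_{I\times S}\cQ_3(G)$. By (A2), the $O(h^{-1}\e^{-2})$ boundary cells contribute $O(\e)$.

Now let $(\yb,R)\in\cA$ and $\delta>0$. On each interval between jump points, approximate $R$ in $H^1$ by a smooth $\SO(3)$-valued map that is constant near the ends, and approximate $\yb$ accordingly. The minimizers in \eqref{Qrel} can be chosen linear in $A$, so we can approximate them by $g,\alpha$ as above. We do this so that the uniform distance to $(\yb,R)$ and the error in the elastic energy are at most $\delta$.

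Choose $r\le\delta$ so small that \eqref{ansatz} is rigid within distance $2r$ of each jump point. For each jump point $\sigma$, take an almost minimizer of $m_k^r(u_\sigma,\Theta_\sigma)$ and translate it by a lattice vector to $\sigma/h+O(\e)$. Its energy is at most $\ph^+(u_\sigma,\Theta_\sigma)+o(1)$.

Proceeding from left to right, compose each piece with a rigid motion so that consecutive pieces agree where both are rigid. By (A1), this defines a deformation of energy at most $E^+_{\lim}(\yb,R)+C\delta+o(1)$. After rescaling, the motions applied to the elastic pieces are within $C\delta+o(1)$ of the identity. The crack windows have total length at most $C\delta$. Convergence in measure is metrizable, so a diagonal argument with $\delta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Choose a subsequence along which $m_k(r,\mathcal O)$ converges in $[0,\infty]$ for all rational $r$ and all $\mathcal O$ in a countable base. By monotonicity in $r$ and $\mathcal O$, we have $\ph^-=\ph^+$ along it. Parts (i) and (ii) then give $\Gamma$-convergence.

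Conversely, suppose that the whole sequence $\Gamma$-converges. Evaluate the limit at two straight pieces joined by a single jump $(u,\Theta)$. This shows that $\ph^\pm_\cK(u,\Theta)$ has the same value for all $\cK$ with $\ph_\cK^-=\ph_\cK^+$. Now \eqref{sub} gives $\ph^-=\ph^+$.
\end{proof}

\subsection{Ultrathin rods}\label{sec:ultra}

We justify Remark~\ref{ultra}. Let $\e=1$ and take the energy of \cite{SZ2}, under its assumptions (W1)--(W3) and (W5)--(W7). The proofs of (i)--(iii) use three facts about the model:
\begin{itemize}
\item elastic compactness and the elastic lower bound away from finitely many points;
\item elastic recovery sequences that are rigid near the ends of an interval;
\item the passage to a rigid motion in Lemma~\ref{glue}.
\end{itemize}
The first two are derived from \cite{SZ1} in \cite[Sections~3, 5.1 and~6.2]{SZ2}, without (W4). For the third, let $E_j\le\eta$ with $\eta$ small. Then all interior cells of the segment satisfy $\st^2\le CE_j/k$. As $S$ is connected, all its atoms lie within $C\sqrt{E_j/k}$ of one rigid motion $a_j$. This gives \eqref{nb}, and hence Proposition~\ref{sbvcomp}(a). Switching from $y_k$ to $a_j$ across one layer stays in the elastic regime and costs at most $C\eta$. The remaining arguments are unchanged.

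\section{Examples}

As in \cite{SZ2}, consider nearest and next-to-nearest neighbour interactions:
\begin{equation}\label{pair}
E^{(k)}(y)=\sum_{|X-\bar X|=\e}V_1^{(k)}\Bigl(\frac{|y(X)-y(\bar X)|}{\e}\Bigr)+\sum_{|X-\bar X|=\sqrt2\e}V_2^{(k)}\Bigl(\frac{|y(X)-y(\bar X)|}{\sqrt2\e}\Bigr)+\min\{1,\beta_k\}\sum_{Q}\chi(\bar\nabla y).
\end{equation}
The first two sums run over unordered pairs of atoms, and the last runs over interior cells. The penalty $\chi\colon\R^{3\times8}\to[0,1]$ is frame indifferent. It equals $1$ near the reflected cells $(\mathrm O(3)\setminus\SO(3))\bId$ and vanishes outside a small neighbourhood of them. For $m=1,2$ we assume:
\begin{enumerate}
\item[(P1)] $V_m^{(k)}(r)\ge c\min\{(r-1)^2,\beta_k\}$ for all $r\ge0$, and $V_m^{(k)}(r)\le C(r-1)^2$ if $(r-1)^2\le c\beta_k$. If $(r-1)^2\le c\min\{1,\beta_k\}$, then $V_m^{(k)}$ equals a $C^2$ function that does not depend on $k$.
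\item[(P2)] There are $\gamma_m>0$ and $M_k\to\infty$ with $\e_kM_k\to0$ such that $\sup_{r\ge M_k/2}|V_m^{(k)}(r)/\beta_k-\gamma_m|\to0$.
\end{enumerate}

Share each bond equally among the cells that contain it. Then (A1)--(A5) hold. Indeed, the edges and face diagonals of a cube form a globally and infinitesimally rigid framework: four alternate corners span a tetrahedron, and each other corner is attached to it by three edges and located by the remaining diagonals. So the sum of the squared elongations controls $\dist^2(\bar\nabla y,\mathrm O(3)\bId)$. Together with $\chi$, this gives the lower bound in (A2). The rest of (A2) and (A3) follow from (P1). In (A4) and (A5), a bond either keeps its length, returns to its rest length, or is long enough for (P2) to apply. Also, $\chi$ vanishes on cells that contain a long bond.

In the following cases, (P1) and (P2) hold with $M_k=\e_k^{-1/2}$.

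\begin{example}
The Lennard-Jones potentials $V_m(r)=d_m(1-r^{-6})^2$, independent of $k$, when $kh_k^2\to\beta\in(0,\infty)$. Here $\gamma_m=d_m/\beta$.
\end{example}

\begin{example}
The same potentials truncated at the level $\gamma_m\beta_k$ for $r\ge1$, when $kh_k^2\to0$.
\end{example}

\begin{example}
The truncated springs $V_m^{(k)}(r)=\min\{K_m(r-1)^2,\gamma_m\beta_k\}$, for every thickness with $h_k\to0$ and $kh_k\to\infty$.
\end{example}

\section{Explicit calculation of crack energy}

\subsection{Mass-spring models}

\begin{prop}\label{explicit}
For the energy \eqref{pair} under \textup{(P1)} and \textup{(P2)}, the whole sequence $\cE_k$ $\Gamma$-converges to \eqref{limit} with
\[
\gamma=(\gamma_1+4\gamma_2)|S| .
\]
\end{prop}

\begin{proof}
By Theorem~\ref{main}, it suffices to compute $\ph^\pm(e_1,\Id)$. Let $y=X$ for $X_1\le0$ and $y=X+e_1/h$ for $X_1>0$. This stretches $(|S|+o(1))\e^{-2}$ nearest neighbour bonds and $(4|S|+o(1))\e^{-2}$ diagonal bonds to lattice length at least $k\ge M_k$. By (P2), $\gamma^+\le(\gamma_1+4\gamma_2)|S|$.

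For the lower bound we count chains of bonds, as in \cite[Section~8]{SZ2}. Let $r=1/20$, and let $y_k$ be admissible for $m_k^r(e_1,\Id)$ with bounded energy. Consider the straight chains of atoms parallel to $e_1$. For each pair of adjacent straight chains, consider also the two zigzag chains of diagonal bonds between them. Keep only chains that run through interior cells. There are $(|S|+o(1))\e^{-2}$ straight chains and $(4|S|+o(1))\e^{-2}$ zigzag chains, and no two share a bond.

We use lattice units. Each chain crosses the window in at most $2rk+2$ bonds, and the images of its two ends are at least $(1-3r-o(1))k$ apart. So its deformed bond lengths $l$ satisfy $\sum(l-2)^+\ge k/2$ for large $k$.

In an intact cell, $(l-2)^+\le C\st^2$. There are $O(\e^{-2})$ broken cells. Hence the sum of $(l-2)^+$ over all bonds of the chains with $l<M_k$ is at most $C(\beta_k+M_k)\e^{-2}$. Since $(\beta_k+M_k)/k\to0$, all but $o(\e^{-2})$ chains contain a bond with $l\ge M_k$. By (P2), $\gamma^-\ge(\gamma_1+4\gamma_2)|S|$.
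\end{proof}

\subsection{The Griffith energy}

\begin{proof}[Proof of Theorem~\ref{cont}]
Let $\mathcal F_k(y_k)$ be bounded. Take $S'=S$ and let $E_j$ be the energy in $P_j$. Then \eqref{Ej} holds, and Proposition~\ref{sbvcomp} gives compactness. The set where $v^k=y_k$ and $|G_k|\le h^{-1/4}$ exhausts $I\times S$ in measure. Taylor expansion on this set gives the elastic lower bound, as in \eqref{el}.

It remains to show that each $\sigma\in J(\yb,R)$ requires crack area $|S|$. Fix $\kappa>0$, and choose the threshold $\eta$ so that $|\omega_j|\le\kappa$ for quiet $j$. Apply \eqref{ch} with $hj\to\sigma-r$ and $hj'\to\sigma+r$. If $\Delta\to0$ along a subsequence, then
\[
|R(\sigma+r)-R(\sigma-r)|\le C\sqrt r,\qquad|\yb(\sigma+r)-\yb(\sigma-r)|\le2r .
\]
This is false for small $r$. So there are quiet indices $j\le i<i'\le j'$ with $i'-i\le C$ and $\|a_{i'}-a_i\|_i\ge c$. After a translation and a rigid motion, we may assume $i=0$ and $a_i=\mathrm{id}$.

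Put $f=|y_k-X|$. Then $\|f\|_{L^2(P_0\setminus\omega_0)}\to0$. By \eqref{tube}, there is $s>0$ such that $|\{f<s\}\cap P_{i'}|\le2\kappa$ for large $k$. Fix $\lambda<s$. For all $X'\in S$ outside a set of area $2\kappa$, the function $f(\cdot,X')$ is at most $\lambda$ on a subset of $(-1,1)$ of positive length, and at least $s$ on a subset of $(i'-1,i'+1)$ of positive length.

For almost every such $X'$ whose line does not meet $J_{y_k}$ in $(-1,i'+1)$, the restriction of $y_k$ to this segment is absolutely continuous. Therefore
\[
\int_{-1}^{i'+1}\frac{|\nabla y_k-\Id|}{\lambda+f}\,dX_1\ge\log\frac{\lambda+s}{2\lambda}.
\]
By Lemma~\ref{log}, the set of these $X'$ has area at most $C/\log\frac{\lambda+s}{2\lambda}+o(1)$. Projection onto the cross section does not increase $\cH^2$. Letting $k\to\infty$ and then $\lambda\to0$, we find that the crack area near $\sigma$ is at least $|S|-2\kappa$ in the limit. As $\kappa$ is arbitrary, the lower bound follows.

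For the upper bound, use \eqref{ansatz} on each interval between jump points, with the approximation of Section~\ref{sec:rec}. The jump set then consists of at most one cross section for each point of $J(\yb,R)$.
\end{proof}

\section{Discussion}

Some questions remain open. For general cell energies we prove convergence of the whole sequence only under (A5) and (A6). Some condition is needed, since the toughness could oscillate with $k$, but we do not know whether (A6) alone suffices for thin rods. We work with convergence in measure and have not adapted the $L^\infty$ bounds on recovery sequences from \cite{SZ2}. As in that paper, interpenetration of matter is not excluded.

Theorem~\ref{rig} describes one large piece of a body with a small crack. It is not a piecewise estimate for cracks of arbitrary size, like the planar result of \cite{FS}. It may still be useful for brittle plates, and for linearizing the Griffith energy in three dimensions without the second gradient used in \cite{Fr}.

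\end{document}
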